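\documentclass[11pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{claim}{Claim}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\bz}{\mathbb Z}
\newcommand{\br}{\mathbb R}
\newcommand{\bc}{\mathbb C}
\newcommand{\bh}{\mathbb H}
\DeclareMathOperator{\Km}{Km}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\Fix}{Fix}

\begin{document}

\title[Kummer surfaces and Siegel threefolds]{A short proof of the Gritsenko--Hulek theorem on Kummer surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gritsenko and Hulek showed that the minimal Siegel modular threefold $\mathcal A_t^*$ parametrizes the Kummer surfaces of $(1,t)$-polarized abelian surfaces. We give a short proof for every $t$. The Hodge isometry required by the Torelli theorem is written down as a product of two Eichler transvections, and the converse is obtained by choosing a basis of $H^1$. The only arithmetic input is Lagrange's four-square theorem. We also recover the ramification divisor of $\mathcal A_t\to\mathcal A_t^*$ from one $4\times4$ matrix.
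\end{abstract}

\maketitle

\section*{Introduction}

The paramodular group $\Gamma_t$ has an extension $\Gamma_t^*$ obtained by adjoining an element $V_a$ for each factorization $t=ab$ into coprime positive integers. By \cite[Theorem 1.5]{GH}, two $(1,t)$-polarized abelian surfaces with the same image in $\mathcal A_t^*=\Gamma_t^*\backslash\bh_2$ have isomorphic Kummer surfaces, and the converse holds for Picard number one. This is Theorem 2.1 below.

The proof in \cite{GH} realizes $\Gamma_t^*$ as an orthogonal group and extends its elements to the $K3$ lattice. The extension comes from Nikulin's theory of discriminant forms and his surjectivity theorem \cite[Theorem 1.14.2]{N}, which rests on strong approximation. The converse uses the maximality of $\Gamma_t^*$ among discrete groups, quoted there for square free $t$. Hosono, Lian, Oguiso and Yau \cite{HLOY} later showed, more generally, that the Kummer structures on $\Km(A)$ are the Fourier--Mukai partners of $A$. Their argument also depends on Nikulin's theorem, through the absence of non-trivial Fourier--Mukai partners of a Kummer surface, and they describe the partners of $A$ by Shioda's Torelli theorem \cite{S}. Roulleau and Sarti \cite{RS} construct a second Kummer structure explicitly when $t$ satisfies certain conditions on Pell equations.

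In \S\,1 we bring the period matrices into the form $\left(\begin{smallmatrix}z_1&az_2\\ bz_2&z_3\end{smallmatrix}\right)$. Letting $z_2$ tend to $0$ deforms all of these tori to one product of elliptic curves, and their periods then differ only through one divisor class $af_1-bf_2$ on the Kummer surface of this product.

In \S\,2 we prove the theorem. A single transvection takes $af_1-bf_2$ to a class which depends only on $t$, and this gives the first half. For the converse we read off $a$ and $b$ as two coordinates of a bivector. Like the earlier proofs, we use the Torelli theorem for $K3$ surfaces and the standard relation between $H^2(A)$ and $H^2(\Km(A))$. Discriminant forms, Nikulin's theorem, the orthogonal model of $\Gamma_t^*$, its maximality and Shioda's theorem are all dispensed with.

In \S\,3, which is independent of \S\,2, we show that the description of the ramification divisor in \cite[Theorem 3.4]{GH} does not need the orthogonal group either. No result of \cite{GH} is assumed anywhere.

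\section{The paramodular group and period matrices}

Fix an integer $t\ge1$. Vectors are rows, and $[n_1,n_2,n_3,n_4]$ denotes the lattice $n_1\bz\oplus\dots\oplus n_4\bz$ in the standard symplectic space $\br^4$. We put
\[
L=[1,1,1,t],\qquad \Gamma_t=\{g\in\Sp_4(\br)\mid Lg=L\},\qquad \mathcal A_t=\Gamma_t\backslash\bh_2 .
\]
A point $\tau=\left(\begin{smallmatrix}\tau_1&\tau_2\\ \tau_2&\tau_3\end{smallmatrix}\right)\in\bh_2$ represents $A_\tau=\bc^2/L\binom{\tau}{E_2}$, with the $(1,t)$-polarization given by the symplectic form on $L$.

We write $d\|t$ if $d$ is a positive divisor of $t$ prime to $t_d=t/d$. In this case choose integers $x,y$ with $xd-yt_d=1$ and set
\[
V_d=\frac1{\sqrt d}\begin{pmatrix}dx&-1&0&0\\-yt&d&0&0\\0&0&d&yt\\0&0&1&dx\end{pmatrix}\in\Sp_4(\br),
\qquad L_d=\frac1{\sqrt d}\,[d,1,d,t].
\]
By definition, $\Gamma_t^*$ is generated by $\Gamma_t$ and the $V_d$. The rows of $V_d$ show that $LV_d\subset L_d$. Both lattices have covolume $t$, so they are equal, and
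\begin{equation}\label{coset}
\Gamma_tV_d=\{g\in\Sp_4(\br)\mid Lg=L_d\}.
\end{equation}

For a complex $2\times2$ matrix $Z$ with $\det\im Z>0$ let $A(Z)=\bc^2/(\bz^2+\bz^2Z)$. Given $\tau$ and coprime positive integers $a,b$ with $ab=t$, put
\[
(z_1,z_2,z_3)=\Bigl(\tau_1,\frac{\tau_2}t,\frac{\tau_3}t\Bigr),\qquad
Z_{a,b}=\begin{pmatrix}z_1&az_2\\ bz_2&z_3\end{pmatrix}.
\]
Then $\det\im Z_{a,b}=t^{-1}\det\im\tau>0$. The next lemma is a rescaled form of \cite[Proposition 1.6]{GH}.

\begin{lemma}\label{tori}
The complex tori $A_{V_a\tau}$ and $A(Z_{a,b})$ are isomorphic. In particular $A_\tau\cong A(Z_{1,t})$.
\end{lemma}

\begin{proof}
The matrices $V_a\binom{\tau}{E_2}$ and $\binom{V_a\tau}{E_2}$ differ by an invertible right factor. Hence $A_{V_a\tau}$ is isomorphic to the quotient of $\bc^2$ by $\sqrt a\,L_a\binom{\tau}{E_2}$. This lattice has the basis $(a\tau_1,a\tau_2)$, $(\tau_2,\tau_3)$, $(a,0)$, $(0,t)$. Now divide the first coordinate by $a$ and the second by $t$.
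\end{proof}

We identify $A(Z)$ with $\br^4/\bz^4$ by writing its complex coordinates as $(\zeta_1,\zeta_2)=(x_1,x_3)+(x_2,x_4)Z$. The classes $e_i=dx_i$ form a basis of $H^1(A(Z),\bz)$ with $\int e_1\wedge e_2\wedge e_3\wedge e_4=1$. Put $e_{ij}=e_i\wedge e_j$. On $A(Z_{a,b})$ the holomorphic $2$-form is
\begin{equation}\label{period}
\begin{aligned}
\omega_{a,b}&=(e_1+z_1e_2+bz_2e_4)\wedge(e_3+az_2e_2+z_3e_4)\\
&=\omega_0+z_2\,(ae_{12}-be_{34}),
\end{aligned}
\end{equation}
where
\[
\omega_0=e_{13}+z_3e_{14}+z_1e_{23}+(z_1z_3-tz_2^2)e_{24}.
\]
The class $\omega_0$ is orthogonal to $e_{12}$ and $e_{34}$, and it does not depend on the factorization of $t$.

\section{The Kummer surfaces}

Let $\Km(A)$ be the minimal resolution of $A/\pm1$, and let $T=\NS^\perp$ denote the transcendental lattice of a surface. We use two classical facts.

\smallskip
(K) Pulling back to the blow-up of $A$ in its $2$-torsion points and pushing forward gives a map $\alpha:H^2(A,\bz)\to H^2(\Km(A),\bz)$. It doubles intersection numbers and maps $H^{2,0}$ onto $H^{2,0}$. Its image is the orthogonal complement of the sixteen exceptional curves \cite[VIII.5]{BPV}. In particular $\alpha(T(A))=T(\Km(A))$.

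(T) Two $K3$ surfaces are isomorphic if there is an isometry between their lattices $H^2(\,\cdot\,,\bz)$ which preserves $H^{2,0}$ \cite[VIII.11]{BPV}.

\begin{theorem}[Gritsenko--Hulek]
Let $t\ge1$, and let $A$ and $A'$ be abelian surfaces with polarizations of type $(1,t)$.

{\rm(i)} If $A$ and $A'$ have the same image in $\mathcal A_t^*$, then $\Km(A)\cong\Km(A')$.

{\rm(ii)} If the polarization generates $\NS(A)$ and $\Km(A)\cong\Km(A')$, then $A$ and $A'$ have the same image in $\mathcal A_t^*$.
\end{theorem}

\begin{proof}[Proof of {\rm(i)}]
It suffices to treat the generators $V_a$. By Lemma \ref{tori} we must show, for each $\tau$, that $X_{a,b}=\Km(A(Z_{a,b}))$ does not depend on the factorization $t=ab$.

Replace $z_2$ by $sz_2$ with $0\le s\le1$. The determinant of $\im Z_{a,b}$ stays positive, so $X_{a,b}$ is deformed smoothly to
\[
X_0=\Km(C_1\times C_2),\qquad C_1=\bc/(\bz+\bz z_1),\quad C_2=\bc/(\bz+\bz z_3).
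\]
Parallel transport identifies $H^2(X_{a,b},\bz)$ with the even unimodular lattice $\Lambda=H^2(X_0,\bz)$ and commutes with $\alpha$. Put $f_1=\alpha(e_{12})$ and $f_2=\alpha(e_{34})$, so that $f_1^2=f_2^2=0$ and $f_1\cdot f_2=2$. By \eqref{period}, $H^{2,0}(X_{a,b})$ is spanned by
\begin{equation}\label{kperiod}
\alpha(\omega_0)+z_2v,\qquad\text{where }\ v=af_1-bf_2,\quad v^2=-4t.
\end{equation}

We use the double Kummer pencil on $X_0$ (cf.\ \cite{SI}). Let $p_i$ and $q_j$ ($0\le i,j\le3$) be the $2$-torsion points of $C_1$ and $C_2$, and let $R_{ij}$ be the exceptional curve over $(p_i,q_j)$. Let $F_1,F_2\subset X_0$ be the rational curves coming from $\{p_0\}\times C_2$ and $C_1\times\{q_0\}$. Since $f_k$ is the fibre class of $X_0\to C_k/\pm1$, we have
\[
f_1=2F_1+\sum_jR_{0j},\qquad f_2=2F_2+\sum_iR_{i0}.
\]
Hence $F_1\cdot v=-b$ and $F_2\cdot v=a$. The lattice $M\subset\Lambda$ spanned by $F_1$, $F_2$ and the $R_{ij}$ contains $f_1,f_2$ and is orthogonal to $\alpha(\omega_0)$.

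Put $N_0=R_{01}$, and let $N_1,\dots,N_8$ be eight of the nine curves $R_{ij}$ with $i,j\ge1$. The $N_i$ are disjoint $(-2)$-curves orthogonal to $f_1$ and $f_2$. All the products $F_k\cdot N_i$ vanish except $F_1\cdot N_0=1$. By Lagrange's theorem we can write $2t-1=m_1^2+\dots+m_4^2$. We fix such a representation and put
\[
w=N_0+m_1N_1+\dots+m_4N_4,\qquad w^2=-4t .
\]
This class does not depend on $a$ and $b$.

\begin{claim}
There is a class $u\in M$ with $u^2=0$ and $u\cdot v=u\cdot w=1$.
\end{claim}

Choose integers $r,r'$ with $ar'-br=1$ and $r$ odd. (If $r$ is even, then $a$ is odd, and we pass to $r+a$, $r'+b$.) For every integer $n$ the class
\[
D=rF_1+r'F_2+\frac{r-1}2\,N_0+n(af_1+bf_2)
\]
satisfies $D\cdot v=D\cdot N_0=1$ and $D\cdot N_i=0$ for $1\le i\le8$. As $(af_1+bf_2)^2=4t>0$, we have $D^2\ge0$ for large $n$. Write $D^2/2=m_5^2+\dots+m_8^2$. Then $u=D+m_5N_5+\dots+m_8N_8$ proves the claim.

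\smallskip
The class $\lambda=w-v$ is orthogonal to $u$. Consider the Eichler transvection
\[
\theta(\xi)=\xi+(\xi\cdot u)\lambda-(\xi\cdot\lambda)u-\tfrac12\lambda^2(\xi\cdot u)u .
\]
It maps $\Lambda$ to itself, and expanding gives $\theta(\xi)^2=\xi^2$. So it has determinant $\pm1$ and is an isometry of $\Lambda$ onto itself. It fixes $\alpha(\omega_0)$ because $u,\lambda\in M$, and
\[
\theta(v)=w-\tfrac12(w^2-v^2)u=w .
\]
Thus $\theta$ takes the period \eqref{kperiod} to $\alpha(\omega_0)+z_2w$, which is the same for all factorizations of $t$. By (T) the surfaces $X_{a,b}$ are all isomorphic.
\end{proof}

\begin{proof}[Proof of {\rm(ii)}]
Write $A=A_\tau\cong A(Z_{1,t})$. The primitive class $e_{12}+te_{34}$ is orthogonal to $\omega_{1,t}$, so it generates $\NS(A)$. Hence $T(A)$ has the basis
\[
e_{13},\quad e_{14},\quad e_{23},\quad e_{24},\quad e_{12}-te_{34}.
\]
By (K), an isomorphism of the Kummer surfaces gives an isometry $\varphi:T(A)\to T(A')$ which preserves $H^{2,0}$.

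\begin{claim}
There is a basis $e_1',\dots,e_4'$ of $H^1(A',\bz)$ such that $\varphi(e_{ij})=e'_{ij}$ for $i\in\{1,2\}$ and $j\in\{3,4\}$.
\end{claim}

An isotropic element of $\wedge^2\bz^4$ has Pfaffian zero and is therefore a product of two integral vectors. So $\varphi(e_{14})=p\wedge p'$ and $\varphi(e_{23})=q\wedge q'$. These two classes have product $1$, whence $H^1(A',\bz)=P\oplus Q$ with $P=\bz p+\bz p'$ and $Q=\bz q+\bz q'$. Their orthogonal complement is $P\wedge Q\cong P\otimes Q$. This is the lattice of integral $2\times2$ matrices with the form $\pm2\det$, so its isotropic elements are pure tensors. Therefore
\[
\varphi(e_{13})=e_1'\wedge e_3',\quad \varphi(e_{24})=e_2'\wedge e_4'\qquad\text{with }\ e_1',e_4'\in P,\quad e_2',e_3'\in Q .
\]
Since $e_{13}\cdot e_{24}=-1$, we have $\int e'_1\wedge e'_2\wedge e'_3\wedge e'_4=1$, and the $e'_i$ form a basis. It follows that $\varphi(e_{14})=\varepsilon e'_{14}$ and $\varphi(e_{23})=\varepsilon e'_{23}$ with a common sign $\varepsilon$. Multiplying $e_1'$ and $e_3'$ by $\varepsilon$ proves the claim.

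\smallskip
The image of the fifth basis vector is orthogonal to these four classes, so
\[
\varphi(e_{12}-te_{34})=ae'_{12}-be'_{34}\qquad(a,b\in\bz).
\]
It is primitive of square $-2t$, which means that $a,b$ are coprime and $ab=t$. We may assume $a,b>0$, since otherwise we can change the signs of $\varphi$, $e_1'$ and $e_2'$.

By \eqref{period}, the isomorphism $H^1(A(Z_{a,b}),\bz)\to H^1(A',\bz)$, $e_i\mapsto e'_i$, takes $\omega_{a,b}$ to the generator $\varphi(\omega_{1,t})$ of $H^{2,0}(A')$. On a complex $2$-torus with holomorphic $2$-form $\omega\neq0$ one has $H^{1,0}=\{\eta\mid\eta\wedge\omega=0\}$. Hence $A'\cong A(Z_{a,b})\cong A_{V_a\tau}$ as complex tori. Finally $T(A')$ has rank five, so $\NS(A')$ has rank one and $A'$ has only one polarization of type $(1,t)$. Thus $A'$ is the point $V_a\tau$ of $\mathcal A_t$.
\end{proof}

\begin{remark}
Joining two vectors by a transvection along an isotropic vector is Eichler's device \cite{E}; compare the proof of \cite[Proposition 3.3]{GHS}. Eichler's criterion itself does not apply here. It requires two hyperbolic planes, whereas $u$ and $\lambda$ have to be orthogonal to $\alpha(\omega_0)$ and are therefore chosen in $\NS(X_0)$, which has only one positive direction. The first claim takes its place. The idea of recovering a torus from its second cohomology, which underlies (ii), goes back to Shioda \cite{S}.
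\end{remark}

\section{The ramification divisor}

We first check how the cosets \eqref{coset} multiply. For a lattice $K\subset\br^4$ with symplectic dual $K^\vee$ put $\rho_d(K)=d^{-1/2}(dK+tK^\vee)$. This operation commutes with $\Sp_4(\br)$. Let $d\|t$, $m\|t$ and $k=(d,m)$. Then
\[
\rho_d(L_m)=(dm)^{-1/2}\bigl([dm,d,dm,dt]+[t,m,t,tm]\bigr)=L_{dm/k^2}.
\]
If $Lg=L_d$ and $Lg'=L_m$, it follows that $Lgg'=\rho_d(L)g'=\rho_d(L_m)=L_{dm/k^2}$. So $\Gamma_t^*$ is the union of the cosets $\Gamma_tV_d$, it normalizes $\Gamma_t$, and each $V_d$ with $d>1$ induces an involution of $\mathcal A_t$. Let $D_t^{(d)}$ be the divisorial part of its fixed locus. The ramification divisor of $\mathcal A_t\to\mathcal A_t^*$ is the union of the $D_t^{(d)}$.

For $x=(e,a,b,c,f)\in\br^5$ put $\Delta(x)=b^2-4t(ac+ef)$ and
\[
h_x(\tau)=te+ta\tau_1+b\tau_2+c\tau_3+f(\tau_2^2-\tau_1\tau_3),\qquad
\mathcal H_x=\{\tau\in\bh_2\mid h_x(\tau)=0\}.
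\]
The \emph{Humbert surface} $H_\Delta\subset\mathcal A_t$ is the union of the images of the $\mathcal H_x$ for primitive $x\in\bz^5$ with $\Delta(x)=\Delta$.

\begin{theorem}[Gritsenko--Hulek]\label{ram}
If $t$ is square free and $d>1$ divides $t$, then
\[
D_t^{(d)}=H_{4d}\cup H_d .
\]
Here $H_{4d}$ is empty unless $d$ is a square modulo $t_d$, and $H_d$ is empty unless $d$ is the square of a unit modulo $4t_d$.
\end{theorem}

In particular $H_d$ drops out when $\bigl(\frac d{4t_d}\bigr)\ne1$, which gives the two cases of \cite[Theorem 3.4]{GH}. The proof uses the matrix
\[
S(x)=\begin{pmatrix}b/2&c&0&te\\-ta&-b/2&-te&0\\0&f&b/2&-ta\\-f&0&c&-b/2\end{pmatrix},
\qquad S(x)^2=\tfrac14\Delta(x)E_4 .
\]
It is the trace free form of the endomorphism which Humbert attaches to the singular relation $h_x=0$ (cf.\ \cite[Chapter IX]{vdG}).

\begin{lemma}\label{fix}
If $\Delta(x)=4$, then $S(x)\in\Sp_4(\br)$ and $\Fix S(x)=\mathcal H_x$. Every $g\ne\pm E_4$ in $\Sp_4(\br)$ which fixes a complex surface in $\bh_2$ pointwise is of this form.
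\end{lemma}

\begin{proof}
For $g=\left(\begin{smallmatrix}A&B\\C&D\end{smallmatrix}\right)$ put $g^*=\left(\begin{smallmatrix}D^\top&-B^\top\\-C^\top&A^\top\end{smallmatrix}\right)$, so that $g$ is symplectic if and only if $g^*g=E_4$. The $S(x)$ are exactly the matrices with $g^*=g$ and trace zero. Those with $\Delta(x)=4$ are therefore exactly the symplectic involutions of trace zero. For $g=S(x)$ we have
\[
A\tau+B-\tau(C\tau+D)=h_x(\tau)\begin{pmatrix}0&1\\-1&0\end{pmatrix},
\]
which gives the fixed locus.

Now let $g\neq\pm E_4$ fix a surface. After conjugation, $iE_2$ is a smooth point of this surface and $g$ lies in its stabilizer $\mathrm U(2)$. If $\mu,\nu$ are the eigenvalues of this unitary matrix, then $g$ acts on the tangent space of $\bh_2$ with eigenvalues $\mu^2,\mu\nu,\nu^2$. Two of them equal $1$, which forces $\mu^2=\nu^2=1$. Since $g\ne\pm E_4$ we have $\mu=-\nu$, so $g$ is an involution of trace zero.
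\end{proof}

\begin{proof}[Proof of Theorem \ref{ram}]
The fixed locus of $V_d$ on $\mathcal A_t$ is the image of the locally finite union of the sets $\Fix g$, $g\in\Gamma_tV_d$. By Lemma \ref{fix} and \eqref{coset}, applied to $g=S(x)/\sqrt d$, its divisorial part is the image of the $\mathcal H_x$ for those $x\in\br^5$ which satisfy $\Delta(x)=4d$ and
\begin{equation}\label{int}
[1,1,1,t]\,S(x)=[d,1,d,t].
\end{equation}
If \eqref{int} holds, the first and third rows of $S(x)$ show that $x\in\bz^5$.

Conversely, let $x\in\bz^5$ and $\Delta(x)=4d$. Then $b$ is even and $(b/2)^2=d+t(ac+ef)$. As $d$ is square free, it divides $b/2$. So the first three rows of $S(x)$, and $t$ times the fourth, lie in $[d,1,d,t]$. Both sides of \eqref{int} have covolume $d^2t$, hence they are equal.

Since $d$ is square free, the integral $x$ with $\Delta(x)=4d$ are the primitive vectors of discriminant $4d$ and the doubles of the primitive vectors of discriminant $d$. This proves $D_t^{(d)}=H_{4d}\cup H_d$. The last assertion follows from $\Delta(x)\equiv b^2\bmod 4t$; note that $\Delta(x)=d$ forces $d$ to be odd.
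\end{proof}

\end{document}
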